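\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\gw}{\omega}
\newcommand{\cantor}{2^\gw}
\newcommand{\infsets}{[\gw]^{\gw}}
\newcommand{\power}{\mathcal{P}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Measure and category without the perfect set property\footnote{2020 AMS subject classification 03E25, 03E35, 03E15.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
I show that in ZF+DC, Lebesgue measurability and the Baire property of all sets of reals together do not imply the perfect set property. Neither does the Ramsey property.
\end{abstract}

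\section{Introduction}

\noindent In the Solovay model \cite{solovay}, every set of reals is Lebesgue measurable, has the Baire property, and either is countable or has a perfect subset. Over ZF+DC, none of these three statements follows from another one. The perfect set property is compatible with a nonprincipal ultrafilter on $\gw$ by Di Prisco and Todorcevic \cite{dt}. Shelah found a model of the Baire property in which the other two statements fail \cite{shelah84}, and a model of measurability in which the Baire property fails \cite{shelah85}. Horowitz and Shelah \cite{hs} answered a question of Enayat with a model of measurability in which there is a cardinality strictly between $\aleph_0$ and the continuum; in particular, the perfect set property fails there.

These results leave open whether measure and category \emph{together} yield the perfect set property. The two known ways to violate it do not combine. In \cite{shelah84}, the counterexample is an uncountable well-orderable set of reals, and such a set gives rise to a nonmeasurable one \cite{raisonnier}. The work of \cite{hs} concerns regularity properties of $\gw^\gw$-bounding forcings, and Cohen forcing is not among them. The main theorem of this paper answers the question in the negative.

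\begin{theorem}
\label{maintheorem}
Relative to an inaccessible cardinal, it is consistent with ZF+DC that every set of reals is Lebesgue measurable, every set of reals has the Baire property, and there is an uncountable set of reals with no perfect subset.
\end{theorem}

\noindent The inaccessible cardinal is necessary by \cite{shelah84}. In the same model there is a cardinality strictly between $\aleph_0$ and the continuum, and the Borel conjecture, the Hurewicz dichotomy, and uniformization on large sets all fail. A second, simpler model deals with the Ramsey property.

\begin{theorem}
\label{ramseytheorem}
Relative to an inaccessible cardinal, it is consistent with ZF+DC that every subset of $\infsets$ has the Ramsey property and there is a nonmeasurable set of reals with no perfect subset.
\end{theorem}

\noindent The method comes from Zapletal \cite{zapletal}, who controls a generic extension of the Solovay model by an independence relation. Conditions in independent position are compatible, any two definable sets of conditions have members in independent position, and consequently one condition decides all statements definable over the base. The relations in \cite{zapletal} are all implied by mutual genericity. For Theorem~\ref{maintheorem} I use a relation which is not: two subsets of $\gw$ are independent if each is concentrated in a few gaps of the other. The main point is that a single condition is then decisive over \emph{all} Cohen and random extensions of the base at once. Amalgamation of conditions in a position other than the mutually generic one goes back to the weakly balanced forcings of Larson and Zapletal \cite[Chapter 14]{lz}, which include a poset adding a maximal almost disjoint family. The use of unboundedness on the measure side is in the spirit of \cite{shelah85, hs}.

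Section~\ref{basicsection} explains how decisive conditions yield regularity properties. Section~\ref{sparsesection} introduces the independence relation, produces independent pairs, and proves Theorem~\ref{maintheorem}. Section~\ref{ramseysection} proves Theorem~\ref{ramseytheorem}. All arguments take place in the Solovay model $W$, and the standard facts about it are collected in the appendix, Section~\ref{appendixsection}.

The notation is that of \cite{jech}. A \emph{small model} is a class $L[x]$ where $x\in W$ is a bounded subset of $\gw_1$. If $N$ is a small model, a set is \emph{$N$-definable} if it is definable in $W$ from parameters in $N$. The set $\infsets$ of infinite subsets of $\gw$ is a subspace of $\cantor$. For $x\in\infsets$, the increasing enumeration of $x$ is $\langle x(n)\colon n\in\gw\rangle$, and the \emph{$n$-th $x$-interval} is $[x(n), x(n+1))$. As usual, the regularity properties for all subsets of $\cantor$ are equivalent to their counterparts for $\mathbb{R}$.

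\section{Decisive conditions: basics}
\label{basicsection}

The following definition isolates the one feature of the balanced sets of \cite{zapletal} which is needed here.

\begin{definition}
Let $P$ be a poset definable without parameters, and let $N$ be a small model. A condition $q\in P\cap N$ is \emph{decisive over $N$} if for any two nonempty $N$-definable sets $O_0, O_1$ of conditions below $q$, some element of $O_0$ is compatible with some element of $O_1$.
\end{definition}

\begin{proposition}
\label{transferproposition}
Let $P$ be a $\sigma$-closed poset definable without parameters. Suppose that for every $p\in P$ and every real $u$ there are a small model $M$ containing $u$ and a condition $q\leq p$ in $M$ which is decisive over $M[g]$ for every real $g$ Cohen-generic over $M$. Then in the $P$-extension, every subset of $\cantor$ has the Baire property.

The same statement holds for random reals and measurability, and for Mathias reals and the Ramsey property.
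\end{proposition}

\begin{proof}
Let $p\in P$ be a condition and $\tau$ a name for a subset of $\cantor$. Choose a real $u$ such that $\tau$ is definable from $u$ and ordinals, and let $M$ and $q$ be as in the assumption. Write $C$ for the set of Cohen reals over $M$. For each $g\in C$, the sets $\{r\leq q\colon r\Vdash\check g\in\tau\}$ and $\{r\leq q\colon r\Vdash\check g\notin\tau\}$ are $M[g]$-definable, and no element of the former is compatible with an element of the latter. Thus one of them is empty, and $q$ decides the statement $\check g\in\tau$. Setting $B=\{g\in\cantor\colon q\Vdash\check g\in\tau\}$, it follows that
\[q\Vdash\tau\cap\check C=\check B\cap\check C.\]
In $W$, the set $C$ is comeager and $B$ has the Baire property. Both facts persist to the $P$-extension, since $P$ adds no reals. So $q$ forces $\tau$ to have the Baire property.

The argument for random reals is identical, with $C$ a conull set. For Mathias reals, the set $C$ contains $[m]^\gw$ for some infinite set $m$. As every set in $W$ has the Ramsey property, there is an infinite set $m'\subseteq m$ such that $[m']^\gw$ is contained in $B$ or disjoint from $B$. Then $q$ forces $m'$ to be homogeneous for $\tau$.
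\end{proof}

\section{Sparsity}
\label{sparsesection}

\subsection{$\perp$ definition}

\begin{definition}
Let $x\in\infsets$ and $y\subseteq\gw$. The set $y$ is \emph{$x$-sparse}, in symbols $y\ll x$, if the set of those $n\in\gw$ for which $y$ meets the $n$-th $x$-interval has asymptotic density zero.
\end{definition}

\noindent For a fixed $x$, the $x$-sparse sets form an ideal which contains all finite sets and does not contain $x$. An $x$-sparse set may have many points inside a single $x$-interval, and for this reason $y\ll x$ and $x\ll y$ can hold simultaneously.

\begin{proposition}
\label{thinproposition}
If $p\subset\infsets$ is countable and $z\in\infsets$, then there is an infinite set $y\subseteq z$ such that $y\ll x$ for all $x\in p$. If a small model contains $z$ and an enumeration of $p$, then it contains such a set $y$.
\end{proposition}

\begin{proof}
If $p$ is empty, let $y=z$. Otherwise, write $p=\{x_i\colon i\in\gw\}$ and choose $y\subseteq z$ so that $y(k)\geq x_i(2^k)$ whenever $i\leq k$. For $n\geq 1$, the set $y$ has at most $i+1+\log_2 n$ elements below $x_i(n)$, so it is $x_i$-sparse. The choice can be made in the given model.
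\end{proof}

\begin{definition}
Let $N$ be a small model.

\begin{enumerate}
\item A set $y\subseteq\gw$ is \emph{gapped over $N$} if for every $z\in\infsets\cap N$, $y$ is disjoint from infinitely many $z$-intervals;
\item a countable set $q\subset\infsets$ is \emph{jointly gapped over $N$} if every union of finitely many elements of $q\setminus N$ is gapped over $N$;
\item for countable sets $q_0, q_1\subset\infsets$, write $q_0\perp_N q_1$ if $y_0\ll y_1$ and $y_1\ll y_0$ hold for all $y_0\in q_0\setminus N$ and $y_1\in q_1\setminus N$.
\end{enumerate}
\end{definition}

\noindent An infinite set $y\in N$ is never gapped over $N$, as it meets all $y$-intervals.

\begin{example}
If $y_0, y_1\subset\gw$ are mutually Cohen-generic over $N$, then each of them is gapped over $N$. However, for infinitely many $n$ the set $y_1$ meets all $y_0$-intervals with index in $[n, 2n)$. Thus $\{y_0\}\perp_N\{y_1\}$ fails, and $\perp$ is not a weakening of mutual genericity.
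\end{example}

\subsection{$\perp$-independent extensions}

The relation $\perp$ has the extension property for jointly gapped sets.

\begin{proposition}
\label{extensionproposition}
Let $N$ be a small model. Let $O_0, O_1$ be nonempty $N$-definable sets, all of whose elements are countable subsets of $\infsets$ jointly gapped over $N$. Then there are $q_0\in O_0$ and $q_1\in O_1$ such that $q_0\perp_N q_1$.
\end{proposition}

\begin{proof}
If some element of $O_0$ or $O_1$ is a subset of $N$, the conclusion is trivial, so assume that there is none. For each $i\in 2$, apply Fact~\ref{solovayfact}(3) and (4) to an element of $O_i$ and an enumeration of it. This yields, in $N$, a poset $Q_i$ on a countable ordinal of $W$, a condition $h^i\in Q_i$, and names $\dot q_i$ and $\langle\dot y^i_j\colon j\in\gw\rangle$ such that

\begin{itemize}
\item $\dot q_i/H\in O_i$ for every filter $H\subseteq Q_i$ in $W$ which is generic over $N$ and contains $h^i$;
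\item $h^i$ forces that $\{\dot y^i_j\colon j\in\gw\}$ is the set of those elements of $\dot q_i$ which are not in $N$.
\end{itemize}

\noindent Every condition of $Q_i$ belongs to some filter in $W$ generic over $N$. Therefore, $h^i$ forces that each $\dot y^i_j$ is infinite and each finite union of these sets is gapped over $N$. The following claim says that such a union can be made to pause for an arbitrarily long time.

\begin{claim}
\label{pauseclaim}
Let $h\leq h^i$, let $\dot b$ name the union of finitely many of the sets $\dot y^i_j$, and let $l\in\gw$. There is $n\geq l$ such that for every $m>n$, some condition below $h$ forces $\dot b\cap [n, m)=0$.
\end{claim}

\begin{proof}
Otherwise, for each $n\geq l$ there is a least number $m(n)>n$ such that $h\Vdash\dot b\cap[n, m(n))\neq 0$. The set $z=\{l, m(l), m(m(l)), \dots\}$ belongs to $N$, and $h$ forces $\dot b$ to meet every $z$-interval. This is impossible, as $\dot b$ is forced to be gapped over $N$.
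\end{proof}

\noindent I will build generic filters on $Q_0$ and $Q_1$ in alternating steps, so that one side pauses while the other one is active. For $k\in\gw$ write $i(k)\in 2$ for the parity of $k$, and let $\dot b_k$ name the union $\bigcup_{j\leq k}\dot y^{i(k)}_j$. Fix a sequence $\langle D_k\colon k\in\gw\rangle$ such that for each $i\in 2$, the sets $D_k$ with $i(k)=i$ enumerate the open dense subsets of $Q_i$ in $N$. Put $h_{-2}=h^0$, $h_{-1}=h^1$, and $n_{-1}=0$. By recursion on $k\in\gw$ choose conditions $h_k\leq h_{k-2}$ in $Q_{i(k)}$ and numbers $n_k>n_{k-1}$ so that

\begin{enumerate}
\item if $k\geq 2$ then $h_k\Vdash\dot b_{k-2}\cap[n_{k-2}, n_{k-1})=0$;
\item $h_k\in D_k$;
\item for each $j\leq k$, $h_k$ forces that $\dot y^{i(k)}_j$ has at least $k$ elements in $[n_{k-1}, n_k)$;
\item for every $m>n_k$, some condition below $h_k$ forces $\dot b_k\cap[n_k, m)=0$.
\end{enumerate}

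\noindent At step $k\geq 2$, first strengthen $h_{k-2}$ to satisfy (1), using item (4) of step $k-2$ with $m=n_{k-1}$. At steps $0$ and $1$ this is omitted. Next, strengthen the condition to enter $D_k$ and to decide, for each $j\leq k$, the first $k$ elements of $\dot y^{i(k)}_j\setminus n_{k-1}$. Call the result $h_k$, and let $l>n_{k-1}$ be larger than all the decided elements. Finally, apply Claim~\ref{pauseclaim} to $h_k$, $\dot b_k$, and $l$ to obtain $n_k\geq l$. Then (1)--(4) hold.

For $i\in 2$, the conditions $h_k$ with $i(k)=i$ generate a filter $H_i\subseteq Q_i$ which is generic over $N$ and contains $h^i$. Let $q_i=\dot q_i/H_i\in O_i$. To verify $q_0\perp_N q_1$, let $i\in 2$, $x\in q_i\setminus N$, and $y\in q_{1-i}\setminus N$; I must show that $y\ll x$.

Write $I_k=[n_{k-1}, n_k)$. By (1) and (3), the following holds for all sufficiently large $k$. If $i(k)=i$, then $x$ has at least $k$ elements in $I_k$ and $y$ has none. If $i(k)\neq i$, then $x$ has no elements in $I_k$. So, with finitely many exceptions, the only $x$-intervals which meet $y$ are those which begin at $\max(x\cap I_k)$ for some $k$ with $i(k)=i$. The indices of the intervals beginning at $\max(x\cap I_k)$ and at $\max(x\cap I_{k+2})$ differ by at least $k+2$. Therefore, these indices form a set of density zero, and $y\ll x$ as required.
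\end{proof}

\noindent The next proposition provides sets to which the extension property applies. The set $y$ in it is arbitrary; in particular, $g$ need not be generic over any model containing $y$.

\begin{proposition}
\label{gapproposition}
Let $M$ be a small model, and let $A\subseteq\infsets\cap M$ be a set such that every element of $\infsets\cap M$ has a subset in $A$. Suppose that $y\subseteq\gw$ is $x$-sparse for all $x\in A$. Then $y$ is gapped over $M[g]$ for every real $g$ which is Cohen-generic or random over $M$.
\end{proposition}

\begin{proof}
Observe first that for every function $f\in\gw^\gw\cap M$ there is $x\in A$ such that
\begin{equation}
\label{fast}
x(n+1)\geq f(x(n))\text{ for all }n\in\gw.
\end{equation}
Indeed, $M$ contains an infinite set with this property, and its infinite subsets inherit the property.

Let $z\in\infsets\cap M[g]$ be arbitrary.

\begin{claim}
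\label{runclaim}
There is $x\in A$ such that for infinitely many $n$, every $x$-interval with index in $[n, 2n)$ contains at least two elements of $z$.
\end{claim}

\begin{proof}
If $g$ is random over $M$, then by the bounding property there is $f\in M$ such that $z$ has at least two elements in $[k, f(k))$ for every $k$. Any $x\in A$ satisfying (\ref{fast}) works.

If $g$ is Cohen-generic over $M$, view it as generic for the poset $2^{<\gw}$. Let $\dot z\in M$ be a name for $z$ which is forced to be an infinite subset of $\gw$. In $M$, choose for each $k\in\gw$ a number $f(k)>k$ so large that every string $s\in 2^k$ has an extension of length at most $f(k)$ which forces $\dot z$ to have two elements in $[k, f(k))$. This is possible as there are only finitely many such strings $s$. Let $x\in A$ satisfy (\ref{fast}). Then each string of length $x(j)$ has an extension of length $x(j+1)$ which forces $\dot z$ to have two elements in the $j$-th $x$-interval.

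Now, given a string $s$ and a number $m$, pick $n\geq m$ with $x(n)\geq |s|$, pad $s$ to length $x(n)$, and apply the previous sentence for $j=n, n+1, \dots, 2n-1$ in turn. The resulting string forces $n$ to be as in the claim. Thus, for each $m$, the strings forcing this for some $n\geq m$ form a dense set. These dense sets belong to $M$, since $x$ does, and the claim follows from the genericity of $g$.
\end{proof}

\noindent Let $x$ be as in the claim. An $x$-interval containing two elements of $z$ contains a whole $z$-interval. If $y$ met all but finitely many $z$-intervals, then for infinitely many $n$ it would meet all $x$-intervals with index in $[n, 2n)$. This contradicts $y\ll x$.
\end{proof}

\subsection{$\perp$ consistency results}

\begin{definition}
The poset $P$ consists of all countable subsets of $\infsets$. The ordering is given by $q\leq p$ if $p\subseteq q$, and $y\ll x$ holds for all $y\in q\setminus p$ and $x\in p$.
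\end{definition}

\noindent No relation is required between two elements of $q\setminus p$. The ordering is clearly transitive. The union of a descending $\gw$-sequence of conditions is a lower bound of the sequence, so $P$ is $\sigma$-closed.

\begin{proposition}
\label{decisiveproposition}
Let $p\in P$, and let $M$ be a small model containing an enumeration of $p$. Let
\[A=p\cup\{y\in\infsets\cap M\colon\forall x\in p\ y\ll x\}.\]
Then $A$ is a condition below $p$, it belongs to $M$, and it is decisive over $M[g]$ for every real $g$ which is Cohen-generic or random over $M$.
\end{proposition}

\begin{proof}
It is clear that $A\in M$. As $M$ contains only countably many reals, $A$ is a condition, and $A\leq p$ holds by the definitions. By Proposition~\ref{thinproposition}, every element of $\infsets\cap M$ has a subset in $A$.

Write $N=M[g]$, and consider any condition $q\leq A$. Every union of finitely many elements of $q\setminus A$ is $x$-sparse for all $x\in A$, because the $x$-sparse sets form an ideal. By Proposition~\ref{gapproposition}, such a union is gapped over $N$. In particular, no element of $q\setminus A$ belongs to $N$. As $A\subset N$, it follows that $q\setminus N=q\setminus A$, and $q$ is jointly gapped over $N$.

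Now let $O_0, O_1$ be nonempty $N$-definable sets of conditions below $A$. By the previous paragraph and Proposition~\ref{extensionproposition}, there are $q_0\in O_0$ and $q_1\in O_1$ such that $q_0\perp_N q_1$. I claim that $q_0\cup q_1$ is a common lower bound of $q_0$ and $q_1$. Let $y\in q_1\setminus q_0$ and $x\in q_0$; note that $y\notin A$. If $x\in A$, then $y\ll x$ holds since $q_1\leq A$. If $x\notin A$, then $y\ll x$ holds since $q_0\perp_N q_1$. Thus $q_0\cup q_1\leq q_0$, and the argument for $q_1$ is symmetric.
\end{proof}

\begin{theorem}
\label{extensiontheorem}
Let $G\subset P$ be a filter generic over $W$, and let $X=\bigcup G$. The model $W[G]$ satisfies ZF+DC and the following statements:

\begin{enumerate}
\item every set of reals is Lebesgue measurable and has the Baire property;
\item $X$ is uncountable, and every element of $\infsets$ has a subset in $X$;
\item every compact subset of $\infsets$ contains only countably many elements of $X$.
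\end{enumerate}
\end{theorem}

\begin{proof}
Since $P$ is $\sigma$-closed, it preserves DC and adds no reals and no countable sets of reals. Item (1) follows from Propositions~\ref{transferproposition} and~\ref{decisiveproposition}, as any real and an enumeration of any condition belong to a common small model.

For (2), let $p\in P$, $z\in\infsets$, and a countable set $c\subset\infsets$ be given. Let $y\subseteq z$ be as in Proposition~\ref{thinproposition}. The set $y$ has uncountably many infinite subsets, and each is $x$-sparse for all $x\in p$. Choose one of them, $y'$, which is not in $c$. Then $p\cup\{y'\}\leq p$ forces that $X$ contains a subset of $z$ which is not in $c$. A density argument proves (2).

For (3), let $K\subset\infsets$ be compact. For each $n$, the open sets $\{y\colon y\cap[n, m)\neq 0\}$ for $m>n$ form an increasing cover of $K$, so one of them contains $K$. It follows that there is $z\in\infsets$ such that every element of $K$ meets every $z$-interval. By (2), there are $p\in G$ and $x\in p$ such that $x\subseteq z$. Every $x$-interval contains a $z$-interval, so no element of $K$ is $x$-sparse. On the other hand, each $y\in X\setminus p$ belongs to some condition $q\in G$ below $p$, so $y\ll x$. Thus $X\cap K\subseteq p$.
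\end{proof}

\begin{proof}[Proof of Theorem~\ref{maintheorem}]
Consider the model $W[G]$ of Theorem~\ref{extensiontheorem}. All sets of reals in it are measurable and have the Baire property, and the set $X\subset\cantor$ is uncountable. A perfect subset of $X$ would be an uncountable compact subset of $\infsets$ contained in $X$, contradicting item (3).
\end{proof}

\noindent Several other features of the Solovay model are lost along with the perfect set property.

\begin{corollary}
It is consistent, relative to an inaccessible cardinal, that ZF+DC holds, all sets of reals are measurable and have the Baire property, and there is a set $X\subset\infsets$ such that

\begin{enumerate}
\item $\aleph_0<|X|<|\mathbb{R}|$;
\item $X$ is an uncountable set of strong measure zero;
\item in the Polish space $\infsets$, $X$ is not covered by a $\sigma$-compact set and contains no closed copy of the Baire space;
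\item the relation $\{\langle z, x\rangle\in\infsets\times X\colon x\subseteq z\}$ has all vertical sections nonempty, and it cannot be uniformized on any nonmeager set or on any non-null set.
\end{enumerate}
\end{corollary}

\begin{proof}
Use the model and the set of Theorem~\ref{extensiontheorem}. For (1), note that every function from $\cantor$ to $X$ is Baire measurable, so it is continuous on some perfect set. If the function were injective, the image of this set would be a perfect subset of $X$.

For (2), let a sequence of positive diameters be given. Use its even-indexed entries to cover the countable set $[\gw]^{<\gw}\subset\cantor$ by open sets. The complement of their union is a compact subset of $\infsets$, so it contains only countably many elements of $X$. Use the odd-indexed entries to cover those.

Item (3) holds because $X$ is uncountable and has countable intersection with every compact set.

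For (4), the sections are nonempty by Theorem~\ref{extensiontheorem}(2). Suppose that $F$ uniformizes the relation on a nonmeager or non-null set. Then $F$ is continuous on a nonmeager or non-null Borel set $B$ respectively. The image $F''B$ is an analytic subset of $X$ with no perfect subset, so it is countable. Thus $B$ is covered by countably many sets of the form $\{z\colon x\subseteq z\}$ with $x$ infinite. Each of these sets is null and nowhere dense, a contradiction.
\end{proof}

\section{The Ramsey property}
\label{ramseysection}

The set $X$ of Theorem~\ref{extensiontheorem} does not have the Ramsey property, since it meets every set $[z]^\gw$ and contains none of them. To obtain the Ramsey property, I use a different poset. For this one, the independence relation is ordinary mutual genericity.

\subsection{Slalom definition}

Let $Y=\prod_n 2^n$, with the product topology and the product of the uniform probability measures. Below, a \emph{slalom} is a function $S$ on $\gw$ such that $S(n)\subseteq 2^n$ for all $n$, and for some $k\in\gw$, $|S(n)|\leq (n+1)^k$ holds for all $n$. The slalom $S$ \emph{captures} $y\in Y$ if $y(n)\in S(n)$ for all but finitely many $n$. The points captured by a given slalom form a null set.

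\begin{definition}
The poset $R$ consists of pairs $\langle a, s\rangle$ where $a\subset Y$ is countable and $s$ is a countable set of slaloms. The ordering is given by $\langle b, t\rangle\leq\langle a, s\rangle$ if $a\subseteq b$, $s\subseteq t$, and no point in $b\setminus a$ is captured by a slalom in $s$.
\end{definition}

\noindent Coordinatewise unions show that $R$ is $\sigma$-closed.

\begin{proposition}
\label{slalomproposition}
Let $\langle a, s\rangle\in R$, let $M$ be a small model containing enumerations of $a$ and $s$, and let $s^*$ be the set of all slaloms in $M$. Then $\langle a, s^*\rangle\in M$ is a condition below $\langle a, s\rangle$, decisive over $M[g]$ for every Mathias real $g$ over $M$.
\end{proposition}

\begin{proof}
Only the decisiveness needs an argument. Write $N=M[g]$. If $S\in N$ is a slalom with $|S(n)|\leq(n+1)^k$, then by the Laver property there is a function $T\in M$ such that $S(n)\in T(n)$ and $|T(n)|\leq n+1$ for all $n$. I may assume that $T(n)$ consists of subsets of $2^n$ of size at most $(n+1)^k$. Then $n\mapsto\bigcup T(n)$ is a slalom in $M$ which captures every point captured by $S$. Therefore, if $\langle b, t\rangle\leq\langle a, s^*\rangle$, no point in $b\setminus a$ is captured by a slalom in $N$.

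Let $O_0, O_1$ be nonempty $N$-definable sets of conditions below $\langle a, s^*\rangle$. By Fact~\ref{solovayfact}, there are posets $Q_0, Q_1\in N$, filters $H_0, H_1$ on them mutually generic over $N$, and conditions $\langle b_i, t_i\rangle\in O_i\cap N[H_i]$ for $i\in 2$. I will show that $\langle b_0\cup b_1, t_0\cup t_1\rangle$ is a common lower bound of the two conditions.

If this fails, then up to symmetry some slalom $S\in t_0$ captures some point $y\in b_1\setminus a$. Choose a $Q_0$-name $\dot S$ for $S$, a $Q_1$-name $\dot y$ for $y$, numbers $k, m$, and a condition $\langle h_0, h_1\rangle\in H_0\times H_1$ which forces that $\dot y\in Y$, that $|\dot S(n)|\leq(n+1)^k$ for all $n$, and that $\dot y(n)\in\dot S(n)$ for all $n\geq m$. For $n\geq m$, let $S'(n)$ be the set of all $v\in 2^n$ such that some condition below $h_1$ forces $\dot y(n)=\check v$. For $n<m$, let $S'(n)=0$. If a condition below $h_0$ decides the value of $\dot S(n)$, then $S'(n)$ is a subset of this value. Thus $|S'(n)|\leq(n+1)^k$, and $S'$ is a slalom in $N$ which captures $y$. This contradicts the first paragraph.
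\end{proof}

\subsection{Slalom consistency results}

\begin{proof}[Proof of Theorem~\ref{ramseytheorem}]
Let $G\subset R$ be a filter generic over $W$. The model $W[G]$ satisfies ZF+DC, and by Propositions~\ref{transferproposition} and~\ref{slalomproposition}, every subset of $\infsets$ in it has the Ramsey property. Let $X\subset Y$ be the union of the first coordinates of the conditions in $G$.

By genericity, each slalom appears in some condition in $G$, so it captures only countably many points of $X$. Every perfect subset of $Y$ has a perfect subset whose points have at most $n+1$ distinct initial segments of length $n+1$, for each $n$. All points of the latter set are captured by a single slalom. Thus $X$ has no perfect subset, and in particular it has inner measure zero.

If $\langle a, s\rangle\in R$ and $B\subseteq Y$ is a non-null Borel set, then some point $y\in B$ is captured by no slalom in $s$, and $\langle a\cup\{y\}, s\rangle\leq\langle a, s\rangle$. So $X$ meets every non-null Borel set, and it has outer measure one. Finally, apart from countably many points, binary expansion identifies $Y$ with the unit interval in a way which preserves the measure and the Borel sets. The image of $X$ is a nonmeasurable set of reals with no perfect subset.
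\end{proof}

\noindent I do not know whether measurability, the Baire property, and the Ramsey property all together imply the perfect set property.

\section{Appendix: the Solovay model}
\label{appendixsection}

Let $\kappa$ be inaccessible in $L$, and let $W$ be the model $L(\mathbb{R})$ of the $\mathrm{Coll}(\gw, {<}\kappa)$-extension of $L$. Then $\kappa=\gw_1^W$. The following is due to Solovay \cite{solovay}, except for the statements about the Ramsey property and Mathias reals, which are due to Mathias \cite{mathias}. See also \cite[Chapter 26]{jech}.

\begin{fact}
\label{solovayfact}
The model $W$ satisfies ZF+DC and the following statements, for every small model $N$.

\begin{enumerate}
\item Every set is definable from a real and ordinals. Every set of reals is measurable and has the Baire property, and every subset of $\infsets$ has the Ramsey property.
\item The model $N$ satisfies ZFC, and $\kappa$ is inaccessible in it. Thus $N\cap\power(\alpha)$ is countable for every $\alpha<\kappa$. The Cohen reals over $N$ form a comeager set, the random reals over $N$ form a conull set, and there are Mathias reals over $N$.
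\item For every real $y$ there are a poset $Q\in N$ on an ordinal below $\kappa$ and a filter $H\subseteq Q$ generic over $N$ such that $y\in N[H]$. All models $N[H]$ of this form are small.
\item Let $O$ be an $N$-definable set, let $Q$ and $H$ be as in (3), and let $\dot r\in N$ be a $Q$-name such that $\dot r/H\in O$. Then there is $h\in H$ such that $\dot r/H'\in O$ for every filter $H'\subseteq Q$ which is generic over $N$ and contains $h$.
\end{enumerate}
\end{fact}

\noindent Item (4) is the usual homogeneity argument. The model $W$ is the $L(\mathbb{R})$ of a $\mathrm{Coll}(\gw, {<}\kappa)$-extension of every small model. So, the statement $\dot r/H'\in O$ is equivalent to a statement evaluated in $N[H']$, by a formula which does not depend on $H'$, and the forcing theorem applies. The remaining standard facts used in the paper can be found in \cite{bj, lz, mathias}.

\begin{fact}
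Let $M$ be a small model.

\begin{enumerate}
\item (Bounding property) If $g$ is random over $M$, then every function in $\gw^\gw\cap M[g]$ is pointwise below a function in $M$.
\item If $g$ is a Mathias real over $M$, then so is every infinite subset of $g$.
\item (Laver property) If $g$ is a Mathias real over $M$, $\langle F_n\colon n\in\gw\rangle\in M$ is a sequence of finite sets, and $f\in M[g]\cap\prod_nF_n$, then there is $T\in M$ such that $f(n)\in T(n)$ and $|T(n)|\leq n+1$ for all $n$.
\item Over a model of ZF+DC, a $\sigma$-closed poset preserves DC and adds no new $\gw$-sequences of ground model elements.
\end{enumerate}
\end{fact}

\end{document}
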